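\documentclass[a4paper,amsmath,amssymb,nofootinbib,notitlepage,prd,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qq}{\langle qq\rangle}

\begin{document}

\title{The exact domain of gauge group universality for quark propagators\\ of QCD and QCD-like theories at nonvanishing temperature and density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how far the numerically observed universality of truncated Dyson-Schwinger equations for the gauge groups $SU(3)$, $SU(2)$ and $G_2$ extends into the phase diagram. We work at nonvanishing temperature with an arbitrary finite cutoff and include diquark condensation. For a given quark-gluon interaction of any strength, we prove that a solution for QCD is also the state of the QCD-like theories if and only if the leading eigenvalue $\rho$ of its diquark kernel is at most one. The state of the QCD-like theories is unique and depends continuously on all parameters, and the onset of condensation has no tricritical point. Every critical endpoint and spinodal of QCD at nonzero chemical potential has $\rho>1$, so universality ends strictly before it. With the quark loop and the quark dressing functions in the vertex included self-consistently, and a Hermitian extension of the vertex to the diquark sector, we prove $\rho>1$ on and near the second order chiral transition line and its tricritical point for any nonzero chemical potential.
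\end{abstract}

\maketitle

\section{Introduction}

Whether the phase diagram of quantum chromodynamics (QCD) has a critical endpoint is a central open question of strong interaction physics. The complex action problem keeps lattice simulations away from the relevant densities \cite{deForcrand}. Functional equations can be used there and provide estimates for its location \cite{Fischer2019,FP}, but they have to be truncated, and truncations need to be tested.

One test uses QCD-like theories with the gauge groups $SU(2)$ \cite{Kogut} and $G_2$ \cite{Maas}, which can be simulated at nonzero chemical potential $\mu$. It is informative to the extent that a truncation acts in the same way for all three groups. Contant and Huber \cite{CH1} found numerical evidence for this universality at $\mu=0$, using the truncation of Dyson-Schwinger equations (DSEs) of Refs.~\cite{Fischer2009,FL}. They then extended the calculation to $\mu>0$. Without diquarks, all three theories showed similar critical endpoints and first order lines \cite{CH2,CH3}. In an exploratory $SU(2)$ calculation with diquarks and a fixed gluon propagator, however, the transition became second order \cite{CH3}; see also Ref.~\cite{Buescher}. This leaves open where universality ends and whether it includes the critical endpoint.

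Analytic results exist for a large number of colors. There, QCD agrees with theories without a complex action problem outside of their pion or diquark condensed phases \cite{Cherman,HanadaY}, and the same holds in mean-field models \cite{HMY}. Hidaka and Yamamoto \cite{HY} combined this with QCD inequalities to exclude a critical point where the charged pion is massive, as had been seen in models \cite{Han}. These arguments take the condensed region as given. They do not fix the order of its boundary and do not exclude first order transitions. Indeed, the boundary is partly of first order in mean-field quark-meson models \cite{Strodthoff,Gao}, and it then cannot be found from the stability of the uncondensed solution.

Here we settle these questions for the quark propagator DSE with a given interaction, keeping the momentum and frequency dependence of the dressing functions. We find a necessary and sufficient condition for universality which involves only the QCD solution. We exclude first order transitions in the QCD-like theories, determine the critical behavior at the boundary, and show that critical points of QCD lie strictly beyond it. For the back-coupled system of Ref.~\cite{CH1} we prove the last statement in and near the chiral limit. All results are statements about truncated equations, whereas Ref.~\cite{HY} concerns the full theory with many colors.

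Several of our tools are known. A diquark source turns the Dirac operator into a Hermitian problem of twice the size \cite{Stephanov,KWY}. The DSE then becomes a matrix Dyson equation, which has a unique positive solution for a nonzero source \cite{HRS}. Our a priori bounds adapt an argument from that theory, where cubic root singularities are also known \cite{AEK}. A criterion analogous to ours appears in Ref.~\cite{AK} for equations without a normal self-energy. Related rigorous results are the existence of chirally broken vacuum solutions \cite{Roberts} and the uniqueness and continuity of the superconducting state in Eliashberg theory \cite{Rens}. The main new step is uniqueness at \emph{vanishing} source, where the theorem of Ref.~\cite{HRS} does not apply. We obtain it from the case of equality in a ladder analog of Weingarten's inequality \cite{Weingarten}.

Sec.~\ref{sec:setup} describes the equations and Sec.~\ref{sec:results} contains the results, which are summarized in Sec.~\ref{sec:summary}. The longer proofs are given in three appendices.

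\section{Setup}
\label{sec:setup}

We consider pairs of degenerate flavors at temperature $T>0$. Quark momenta $p=(\vec p,\omega_n)$ with $\omega_n=(2n+1)\pi T$ lie in the set $X$ given by $|\vec p|\le\Lambda_{\rm UV}$ and $-N\le n<N$. The cutoffs $\Lambda_{\rm UV}$ and $N\ge1$ are arbitrary but fixed. The part of $X$ with frequency $\omega_n$ is $X_n$, and $\int_q=T\sum_n\int d^3q/(2\pi)^3$. Renormalization constants are absorbed into the propagators, the quark mass $m$ and the interaction.

The matrices $\gamma_\nu$ are Hermitian, and $\gamma_v=v_\nu\gamma_\nu$ for a vector $v$. We write $\re Y=(Y+Y^\dagger)/2$, and $\|Y\|$ is the supremum of the operator norm over $X$. Inequalities between matrices refer to quadratic forms.

\subsection{Quark propagator}

The inverse quark propagator of QCD is
\begin{align}\label{eq:K}
 K(p)=S^{-1}(p)=i\vec p\,\vec\gamma\,A(p)+i(\omega_n+i\mu)\gamma_4\,C(p)+B(p).
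\end{align}
As in Refs.~\cite{CH1,CH2,CH3}, there is no term proportional to $\gamma_4\vec p\,\vec\gamma$. The DSE reads
\begin{align}\label{eq:QCD}
 K=i\gamma_p+m-\mu\gamma_4+\eta_W[S],\qquad
 \eta_W[Y](p)=\int_q W_{\nu\lambda}(p,q)\,\gamma_\nu Y(q)\gamma_\lambda ,
\end{align}
where $W$ contains the gluon propagator and the vertex. We call its solutions \emph{QCD solutions}.

For $SU(2)$ and $G_2$ the quark representation is equivalent to its conjugate. Charge conjugation of one flavor therefore only reverses its chemical potential \cite{Kogut,KWY}. Let $\mathcal K(\mu)$ be the Dirac operator in a gauge field and $j\ge0$ a source for the color singlet scalar diquark. Since $\gamma_5\mathcal K(-\mu)\gamma_5=\mathcal K(\mu)^\dagger$, multiplication by constant unitary matrices transforms the two-flavor operator as
\begin{align}
 \begin{pmatrix}\mathcal K(\mu)&j\gamma_5\\-j\gamma_5&\mathcal K(-\mu)\end{pmatrix}
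 \longrightarrow
 \begin{pmatrix}j&\mathcal K(\mu)\\-\mathcal K(\mu)^\dagger&j\end{pmatrix}.
\end{align}
The same operator describes QCD at isospin density \cite{Son}. For $j>0$ its real part and its determinant are positive, so the exact propagator $G$ obeys $\re G>0$. We impose this property on solutions of the truncated equation and define the \emph{state} of a QCD-like theory by the limit $j\to0^+$.

With Pauli matrices $\sigma_i$ acting on the blocks, the DSE for $M=G^{-1}$ is
\begin{align}\label{eq:NG}
 M=j+iH+\eta[G],\qquad H(p)=\sigma_1\gamma_p+\sigma_2(m-\mu\gamma_4).
\end{align}
The self-energy $\eta$ is given in \eref{eq:eta} below. For a solution of \eref{eq:QCD} or \eref{eq:NG} we require that the inverse propagator is continuous and almost everywhere invertible, and that the propagator is square integrable. We call the solution \emph{regular} if the propagator is bounded.

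A matrix function is \emph{covariant} if it respects spatial rotations and parity. Each of its $4\times4$ blocks then has the form
\begin{align}\label{eq:cov}
 Y(p)=y_0+y_1\gamma_{\hat p}+y_2\,i\gamma_4\gamma_{\hat p}+y_3\gamma_4,\qquad \hat p=\vec p/|\vec p|,
\end{align}
with coefficients depending on $|\vec p|$ and $n$. Let $Y^R$ be obtained by reversing the order of all Dirac matrices. This operation is unitarily equivalent to transposition, so it preserves traces and positivity. The form \eqref{eq:K} means that $K$ is covariant with $K^R=K$. A solution of \eref{eq:NG} has \emph{standard form} if it is covariant and
\begin{align}\label{eq:std}
 M=\begin{pmatrix}a&K\\-K^\dagger&a^R\end{pmatrix},\qquad
 G=\begin{pmatrix}F&-S^\dagger\\S&F^R\end{pmatrix},\qquad a^\dagger=a,\quad K^R=K.
\end{align}
We call it \emph{normal} if $a\equiv0$ and \emph{condensed} otherwise.

\subsection{Gluon propagator}

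The Landau gauge gluon propagator $D_{\nu\lambda}(k)$ has a chromomagnetic part $D_T$ and a chromoelectric part $D_L$. It can be external input with any dependence on $T$ and $\mu$, for example from quenched or unquenched lattice data. Alternatively it is calculated from \cite{FL,CH1}
\begin{align}\label{eq:gluon}
 D^{-1}=(D^{\rm YM})^{-1}+g^2T_FN_f\,\Pi .
\end{align}
Here $D^{\rm YM}$ is the quenched propagator and $T_F$ is the index of the quark representation. The subtracted quark loop $\Pi$ is linear in the vertex and contains no further color factor.

\subsection{Quark-gluon vertex}
\label{sec:vertex}

The vertex model of Refs.~\cite{Fischer2009,CH1} is $\Gamma_{\rm mod}\,\xi_\nu\gamma_\nu$ (no sum), with $\xi_i=[A(p)+A(q)]/2$ and $\xi_4=[C(p)+C(q)]/2$. The function $\Gamma_{\rm mod}$ is positive, and a parameter $d_1$ sets its infrared strength. The antisymmetric part of $D_{\nu\lambda}\xi_\lambda$ produces a self-energy which is odd under $R$, so it contributes only to the omitted term in \eref{eq:K}. The equations for $A$, $B$ and $C$ of Refs.~\cite{CH1,CH2,CH3} are therefore \eref{eq:QCD} with
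\begin{align}\label{eq:W}
 W_{\nu\lambda}(p,q)=g^2C_F\,\Gamma_{\rm mod}(k^2)\,D_{\nu\lambda}(k)\,\frac{\xi_\nu+\xi_\lambda}{2},\qquad k=p-q .
\end{align}
The rainbow truncation corresponds to $\xi_\nu=1$.

We need only a few properties of this expression. An \emph{interaction} is a pair of tensors $W(p,q)$, $U(p,q)$ which are bounded, continuous for $\vec p\neq\vec q$, invariant under $p\leftrightarrow q$ and $O(3)$ covariant. For $\vec p\ne\vec q$ they must have a representation
\begin{align}
 W=\sum_v vv^T,\qquad U=\sum_v vv^\dagger
\end{align}
by a finite list of complex four-vectors $v$ such that, for some constant $w>0$:
\begin{itemize}
\item[(M)] The list contains $ze_1$ and $ze_2$ with $|z|^2\ge w$, where $e_1,e_2$ are orthonormal spatial vectors orthogonal to $\vec p-\vec q$.
\item[(E)] If $p$ and $q$ have the same frequency, the list also contains $z'e_4$ with $|z'|^2\ge w$, where $e_4$ is the temporal unit vector.
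\end{itemize}
In words, magnetic and static electric gluon exchange must not vanish. The self-energy in \eref{eq:NG} is
\begin{align}\label{eq:eta}
 \eta[G](p)=\int_q\sum_v\Gamma_v\,G(q)\,\Gamma_v,\qquad
 \Gamma_v=\begin{pmatrix}0&\gamma_v\\ \gamma_v^\dagger&0\end{pmatrix}=\Gamma_v^\dagger .
\end{align}
It depends only on $W$ and $U$, and it preserves positivity. In standard form, \eref{eq:NG} becomes
\begin{align}\label{eq:blocks}
 K=i\gamma_p+m-\mu\gamma_4+\eta_W[S],\qquad a=j+\eta_U[F^R].
\end{align}
Hence the normal solutions at $j=0$ are exactly the QCD solutions.

In the rainbow truncation with continuous positive $D_T$ and $D_L$ we have $U=W$, and \eref{eq:NG} is the usual Nambu-Gor'kov equation. For the full model \eqref{eq:W}, which is complex at $\mu\ne0$, the extension to the diquark sector involves a choice. One possibility is $U=(WW^\dagger)^{1/2}$, with the vectors $v$ given by the Takagi factorization of the magnetic and electric blocks of $W$. This is an interaction whenever $D_T$, $D_L$, $A$ and $C$ are continuous with positive real parts. Our results hold for every choice of the form \eqref{eq:eta}. Attaching a complex dressing to only one end of the gluon line does not in general preserve $\re G>0$, and we do not treat that extension.

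We refer to $d=(T,\mu,m,j,W,U)$ as the \emph{data}. A sequence of data converges if the parameters converge, with limit $T>0$, and the interactions converge uniformly with a common $w$.

\subsection{Derived quantities}

Up to normalization, the chiral and diquark condensates are $\re\int_q\tr S$ and $\qq=\int_q\tr F$. For a QCD solution we define the Bethe-Salpeter kernel of the scalar diquark at zero total momentum,
\begin{align}\label{eq:L}
 L[Y]=\eta_U[SYS^\dagger].
\end{align}
It acts on continuous covariant functions. We show in Appendix~\ref{app:bounds} that its spectral radius $\rho=\rho(S)$ is a simple eigenvalue, with an eigenfunction $\varphi>0$ and a strictly positive left eigenfunctional $\ell$. The condition $\rho=1$ is Thouless' criterion for a local pairing instability \cite{Thouless}.

A \emph{zero mode} of a QCD solution is a continuous $\kappa\not\equiv0$, with any Dirac structure, such that
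\begin{align}\label{eq:zero}
 \kappa=-\eta_W[S\kappa S].
\end{align}
This is the linearization of \eref{eq:QCD} at fixed $W$. By the implicit function theorem, a regular solution without a zero mode depends smoothly on the data. Thus, for a given interaction which is smooth in $T$ and $\mu$, critical endpoints and spinodals have zero modes.

Finally, a solution of \eref{eq:NG} in standard form is \emph{admissible} if it is either condensed with $a\ge0$, or normal with $\rho\le1$. We set $\Phi=\diag(a,a^R)$ in the first case and $\Phi=\diag(\varphi,\varphi^R)$ in the second. In both cases
\begin{align}\label{eq:super}
 \Phi=j+\theta\,\eta[G\Phi G^\dagger]=j+\theta\,\eta[G^\dagger\Phi G],\qquad\theta\ge1 .
\end{align}
In the first case this is the real part of \eref{eq:NG} with $\theta=1$, because $\re G=G(\re M)G^\dagger=G^\dagger(\re M)G$. In the second case $j=0$ and $G^\dagger=-G$, and it is the equation $L\varphi=\rho\varphi$ with $\theta=1/\rho$.

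\section{Results}
\label{sec:results}

\subsection{Dependence on the gauge group}

We start with an elementary observation which specifies how the theories are to be compared. Let $d_F$ and $d_A$ be the dimensions of the quark and adjoint representations.

\begin{proposition}\label{prop:map}
The equations for the quark dressing functions depend on the gauge group, $g$, $N_f$ and $d_1$ only through
\begin{align}
 g^2C_Fd_1\,D^{\rm YM},\qquad \Gamma_{\rm mod}/d_1,\qquad r=N_f\,d_F/d_A .
\end{align}
\end{proposition}

\begin{proof}
All propagators are proportional to the unit matrix in color space. With $\hat D=g^2C_Fd_1D$, \eref{eq:W} contains only $\hat D$ and $\Gamma_{\rm mod}/d_1$. Since $T_Fd_A=C_Fd_F$, \eref{eq:gluon} becomes $\hat D^{-1}=(g^2C_Fd_1D^{\rm YM})^{-1}+r\,\Pi/d_1$, and $\Pi/d_1$ is the quark loop with the vertex function $\Gamma_{\rm mod}/d_1$.
\end{proof}

The proof holds for any temporal boundary condition of the quarks, so it covers the dual condensate as well. In Tab.~\ref{tab:par} we apply the rescaling to the parameters of Ref.~\cite{CH1}. The quenched values of $d_1$ differ by a factor of two, but the rescaled ones by only about $10\%$. Exact agreement is not expected, since the gluon input and the tuning conditions differ between the groups.

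\begin{table}[b]
\begin{tabular}{|c||c|c|c||c|c||c|c|}
\hline
 & $C_F$ & $d_F/d_A$ & $\alpha$ & $d_1$ $(N_f=0)$ & $\alpha C_Fd_1$ & $d_1$ $(N_f=2)$ & $\alpha C_Fd_1$\\
\hline\hline
$SU(3)$ & $4/3$ & $3/8$ & 0.3 & 4.5 & 1.80 & 7 & 2.80\\ \hline
$SU(2)$ & $3/4$ & $2/3$ & 0.3 & 7.3 & 1.64 & 15 & 3.38\\ \hline
$G_2$ & $1$ & $1/2$ & 0.45 & 3.62 & 1.63 & 6.78 & 3.05\\ \hline
\end{tabular}
\caption{The parameters $\alpha=g^2/4\pi$ and $d_1$ (in GeV$^2$) of Ref.~\cite{CH1} and the combination which enters the equations.}
\label{tab:par}
\end{table}

With matched input, the three theories thus have the same normal solutions, including critical endpoints. This accounts for the similarity found in Refs.~\cite{CH1,CH2,CH3}. It remains to decide which of these solutions are states of the QCD-like theories.

\subsection{Results for a given interaction}

In this subsection the interaction is external input.

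\begin{theorem}\label{thm:main}
Assume $j>0$ or $(m,\mu)\neq(0,0)$.
\begin{itemize}
\item[(i)] There is exactly one admissible solution. For $j>0$ it is the only solution with $\re G\ge0$. It depends continuously on the data, including at $j=0$, with $M$ in the supremum norm and $G$ in $L^1$.
\item[(ii)] A QCD solution is the state of the QCD-like theories if and only if $\rho\le1$. There is at most one such solution. If there is none, the state has $\qq>0$.
\item[(iii)] For $\mu\neq0$, every QCD solution with a zero mode has $\rho>1$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas, which are proved in Appendices~\ref{app:bounds} and \ref{app:rigid}.

\begin{lemma}\label{lem:bounds}
Every admissible solution has $\Phi>0$ on all of $X$. If $d_k\to d$ and $G_k$ is admissible for $d_k$, then a subsequence converges, in the sense of Theorem~\ref{thm:main}(i), to an admissible solution for $d$.
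\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $G_1$, $G_2$ be admissible for the same data with $j=0$ and $(m,\mu)\ne(0,0)$. Let $Y\not\equiv0$ be continuous with
\begin{align}\label{eq:Y}
 Y=-\eta[G_1YG_2].
\end{align}
\begin{itemize}
\item[(a)] If $\mu\ne0$ or $Y$ is covariant, the two diagonal blocks of $Y$ do not both vanish.
\item[(b)] If $Y$ is covariant, then $G_1=G_2$. If this solution is condensed, $Y(p)$ is a nonzero multiple of $\sigma_3\Phi(p)$ for almost all $p$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Theorem 2.1 of Ref.~\cite{HRS} in the following form. Let $V$ be an element of a unital $C^*$-algebra with strictly positive real part, and let $\eta$ be a positive linear map which preserves strict positivity. Then $G^{-1}=V+\eta[G]$ has exactly one solution with strictly positive real part.

For $j>0$ this applies to \eref{eq:NG} in the algebra of continuous $8\times8$ matrix functions, since (M) gives $\eta[1]>0$. Any solution with $\re G\ge0$ has $\re M\ge j$, so it is this solution. The equation and the positivity condition are invariant under rotations, parity, and the two maps
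\begin{align}\label{eq:sym}
 M\mapsto\sigma_3M^\dagger\sigma_3,\qquad
 M=\begin{pmatrix}a&K\\K'&b\end{pmatrix}\mapsto M^\sharp=\begin{pmatrix}b^R&K^R\\K'^R&a^R\end{pmatrix}.
\end{align}
Indeed, both maps reverse products and fix $j+iH$, and they send $\Gamma_v$ to $-\Gamma_v$ and $\Gamma_v$, respectively. By uniqueness the solution has standard form, so it is admissible. Lemma~\ref{lem:bounds} with $j_k\to0$ then gives an admissible solution at $j=0$.

If there were two at $j=0$, their difference $Y=M_1-M_2=\eta[G_1-G_2]$ would be a nonzero covariant solution of \eref{eq:Y}. This contradicts Lemma~\ref{lem:rigid}(b). For $d_k\to d$, every subsequence of the admissible solutions has a further subsequence which converges to the unique admissible solution for $d$. This proves (i).

By (i), the state is the admissible solution at $j=0$. If it is condensed, then $\re G=G\Phi G^\dagger>0$ and hence $\qq>0$. This proves (ii).

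For (iii), suppose that $\rho\le1$ and that $\kappa$ is a zero mode. The matrix $Y$ with upper right block $\kappa$ and all other blocks zero solves \eref{eq:Y} with $G_1=G_2$. This contradicts Lemma~\ref{lem:rigid}(a).
\end{proof}

The local criterion of Thouless is thus also global: condensation cannot set in while a normal solution is still stable. If the input is continuous in $T$ and $\mu$, so are the condensates, and the QCD-like theories have no first order transition. In the rainbow truncation with $m>0$, the universal domain contains a neighborhood of the axis $\mu=0$. Indeed, for $|\mu|<m$ the theorem of Ref.~\cite{HRS} applies directly to \eref{eq:QCD} and gives $\re K>0$. Applying $\ell$ to $(1-L)\re K=m-\mu\gamma_4>0$ yields $\rho<1$.

Next we determine where and how the state can be singular. Note that condensed admissible solutions are always regular, because $\re M=\Phi>0$.

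\begin{theorem}\label{thm:onset}
Let $d_0$ be data with $j=0$ and $(m,\mu)\ne(0,0)$ whose state is regular.
\begin{itemize}
\item[(i)] If the state is condensed, or normal with $\rho<1$, it is analytic near $d_0$ along every real analytic family of data with $j=0$.
\item[(ii)] If it is normal with $\rho=1$, it has a locally unique continuation as a QCD solution $S_d$. For $d$ near $d_0$ with $j=0$, the state is $S_d$ if $\rho(S_d)\le1$. Otherwise it is condensed, with
\begin{align}\label{eq:beta}
 \qq^2=b\,[\rho(S_d)-1]\,[1+o(1)],\qquad 0<b<\infty .
\end{align}
If only the source is switched on at $d_0$, then $\qq/j^{1/3}$ has a finite positive limit for $j\to0^+$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app:onset}. Part (i) excludes critical points inside both phases, and part (ii) excludes a tricritical point on their boundary.

Now follow a continuous branch of regular QCD solutions with $m>0$ from the universal domain to a critical endpoint or a spinodal at $\mu\neq0$. The eigenvalue $\rho$ is continuous along the branch and exceeds one at its end. By Theorem~\ref{thm:onset}, the QCD-like theories leave the branch through a continuous onset of diquark condensation \emph{strictly before} that end is reached. For interactions which depend only on $p-q$, the same holds for zero modes with nonzero total momentum, which signal inhomogeneous instabilities like those studied in Ref.~\cite{Motta}; see the end of Appendix~\ref{app:rigid}.

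\subsection{Unquenched results}

We now let the interaction depend on the solution through Eqs.~\eqref{eq:gluon} and \eqref{eq:W}. We make no assumption on the form or the size of this feedback. We only require that each self-consistent solution under consideration yields an interaction in the sense of Sec.~\ref{sec:vertex}, and we evaluate $\rho$ with that interaction.

\begin{theorem}\label{thm:dyn}
\begin{itemize}
\item[(i)] Consider self-consistent solutions with $\re G\ge0$ and $j\to0^+$ whose data converge, with $(m,\mu)\ne(0,0)$ in the limit. They converge to the admissible solution of the limiting data. In particular, a self-consistent QCD solution with $\rho>1$ is not such a limit.
\item[(ii)] Let $S$ be a regular self-consistent QCD solution with $m=0$ and $\mu\neq0$. Assume that $B\not\equiv0$, or that $S$ is a uniform limit of such solutions with convergent data. Then $\rho(S)>1$. The same is true for all regular QCD solutions, massive or not, which are sufficiently close to $S$ together with their data.
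\end{itemize}
\end{theorem}

\begin{proof}
A self-consistent solution solves \eref{eq:NG} for its own data, so (i) follows from Theorem~\ref{thm:main}(i).

For (ii), let $\Delta=\vec p^{\,2}A^2+(\omega_n+i\mu)^2C^2+B^2$, which is bounded away from zero for a regular solution. At $m=0$, the scalar part of \eref{eq:QCD} says that $\beta=B$ solves
\begin{align}\label{eq:B}
 \beta(p)=\int_qW_{\nu\nu}(p,q)\,\frac{\beta(q)}{\Delta(q)} .
\end{align}
If $S$ is a limit of solutions with $B_k\not\equiv0$, the functions $B_k/\|B_k\|$ solve the corresponding equations. The integral operators are compact and converge in norm, so a subsequence converges to a solution of \eref{eq:B} with $\|\beta\|=1$.

In both cases $\kappa=\gamma_5\beta$ is a zero mode, because $S\gamma_5S=\gamma_5/\Delta$ and $W_{\nu\lambda}\gamma_\nu\gamma_5\gamma_\lambda=-W_{\nu\nu}\gamma_5$. Theorem~\ref{thm:main}(iii) gives $\rho>1$. Finally, fix $\rho'$ with $1<\rho'<\rho$. The kernel $L'$ of any sufficiently close solution satisfies $L'\varphi\ge\rho'\varphi$, so its spectral radius is at least $\rho'$.
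\end{proof}

Part (ii) covers, for $m=0$ and $\mu\ne0$, the chirally broken phase, the second order transition line and its tricritical point. If a line of critical endpoints emerges from the tricritical point for $m>0$, it also covers these endpoints for sufficiently light quarks. None of these solutions is a state of the QCD-like theories.

\section{Summary}
\label{sec:summary}

We determined the domain in which the truncated quark propagator DSE is universal for $SU(3)$, $SU(2)$ and $G_2$. For a given interaction, the three theories share a state exactly if $\rho\le1$, a condition which can be checked without solving the Nambu-Gor'kov equations. The QCD-like theories have no first order transition, and their regular states are singular only at a second order onset of diquark condensation. The critical endpoint of QCD lies strictly beyond this onset. Hence lattice results for QCD-like theories can test the interaction at high density, but the critical solution itself has no counterpart in them. A first order transition found on the lattice could only be reproduced through a discontinuity of the interaction or by a different type of truncation.

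The results have limitations. They hold for $T>0$ and every finite cutoff, but we have not shown that the estimates are uniform in the cutoff. The exponents in Theorem~\ref{thm:onset} are those of the truncation, which contains no order parameter fluctuations. For the back-coupled system we have shown neither uniqueness nor continuity, and the vertex must be extended as in \eref{eq:eta}. Theorem~\ref{thm:dyn} also gives no explicit bound on the quark mass. Whether the particular endpoints of Refs.~\cite{CH2,CH3} have $\rho>1$ therefore requires a numerical evaluation of \eref{eq:L}, which we have not performed.

\appendix

\section{Bounds and compactness}
\label{app:bounds}

Let $Y\ge0$ be a covariant integrable $4\times4$ function, and let $e$ be a spatial unit vector orthogonal to $\vec p$ and $\vec q$. From \eref{eq:cov} we get $\gamma_4Y(q)\gamma_4+\gamma_eY(q)\gamma_e=2y_0-2y_1\gamma_{\hat q}$. The last term vanishes upon angular integration. For equal frequencies, (M) and (E) give $U\ge w(ee^T+e_4e_4^T)$. Hence
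\begin{align}\label{eq:flat}
 \eta_U[Y](p)\ge\frac w2\int_{q\in X_n}\tr Y(q)\qquad\text{for }p\in X_n .
\end{align}
If $Y\ge\epsilon$ on a set of measure $V$, then (M) alone gives
\begin{align}\label{eq:spread}
 \eta_U[Y](p)\ge2w\epsilon V\qquad\text{for all }p\in X .
\end{align}
Both bounds also hold for the complex conjugate of $U$, which appears in the lower diagonal block of $\eta$.

The kernel $L$ is compact by the Arzel\`a-Ascoli theorem, since $\int_q|U(p,q)-U(p',q)|\,|S(q)|^2\to0$ for $p'\to p$ by dominated convergence. If $Y\ge0$ is continuous and nonzero, $L[Y]$ is strictly positive on some $X_n$ by \eref{eq:flat}. Since $SS^\dagger\ge\|K\|^{-2}$, \eref{eq:spread} shows that $L^2[Y]>0$ everywhere. Thus $L$ is a compact positive operator on the covariant Hermitian functions, and $L^2$ maps nonzero elements of the positive cone into its interior. By the Krein-Rutman theorem \cite{KR}, its spectral radius is positive and is an algebraically simple eigenvalue with strictly positive right and left eigenvectors.

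\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
In the following, $c$ denotes positive constants which can be chosen uniformly along a convergent sequence of data.

For an admissible solution, $\Psi=G\Phi G^\dagger$ has the form $\diag(\psi^R,\psi)$, with $\psi=F^R$ in the condensed case and $\psi=S\varphi S^\dagger$ in the normal case. Let $f_n=\int_{X_n}\tr\psi$ and $f=\max_nf_n$. Since $\Phi\not\equiv0$, we have $f>0$. Eqs.~\eqref{eq:super} and \eqref{eq:flat} give
\begin{align}\label{eq:two}
 \|\Phi\|\le j+\theta f/c,\qquad \Phi\ge j+\theta wf_n/2\quad\text{on }X_n .
\end{align}
On a set $X_n$ with $f_n=f$ we therefore have $\Phi\ge c\|\Phi\|$ and $\Psi\ge c\|\Phi\|\,\|M\|^{-2}$. By Eqs.~\eqref{eq:super} and \eqref{eq:spread}, $\Phi\ge c\|\Phi\|\,\|M\|^{-2}$ on all of $X$. In particular, all $f_n$ are positive. The second bound in \eref{eq:two} yields $2f_n=\int_{X_n}\tr\Psi\ge(wf_n/2)\int_{X_n}\tr GG^\dagger$. We divide by $f_n$ and sum over $n$. The result bounds $\|M\|$ through \eref{eq:NG}, so that
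\begin{align}\label{eq:apriori}
 \int_q\tr GG^\dagger\le\frac{8N}{w},\qquad \Phi\ge c\,\|\Phi\| .
\end{align}

Now let $d_k\to d$. By dominated convergence, $\eta$ is a compact map from $L^2$ to the continuous functions, and $\eta_k\to\eta$ in norm. Hence a subsequence of the $M_k$ converges uniformly to some $M$. By Fatou's lemma and \eref{eq:apriori}, $M$ is invertible almost everywhere and $G=M^{-1}$ is in $L^2$. The $G_k$ converge almost everywhere and are bounded in $L^2$, so they converge in $L^1$. Thus $G$ is a solution for $d$ in standard form with $a\ge j$.

If $a\not\equiv0$, it is admissible. For $a\equiv0$, consider $\mathcal L_k[Y]=\eta_k[G_kYG_k^\dagger]$. From $\mathcal L_k[\Phi_k]\le\Phi_k$ and \eref{eq:apriori} we get $\mathcal L_k^{\,l}[1]\le1/c$ for all powers $l$. Each expectation value of $\mathcal L_k^{\,l}[1](p)$ is an $l$-fold integral whose integrand is nonnegative and converges almost everywhere. By Fatou's lemma the bound holds in the limit, where the upper left block is $L^l[1]$. Therefore $\rho^l\varphi=L^l\varphi\le\|\varphi\|/c$ for all $l$, and $\rho\le1$.
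\end{proof}

\section{Proof of Lemma~\ref{lem:rigid}}
\label{app:rigid}

On $\mathbb C^8\oplus\mathbb C^8$ we define
\begin{align}
 \mathsf P=\begin{pmatrix}\Phi_1&-Y\\-Y^\dagger&\Phi_2\end{pmatrix},\qquad
 \mathsf G=G_1^\dagger\oplus(-G_2),\qquad \mathsf M=M_1^\dagger\oplus(-M_2).
\end{align}
The matrices $\sigma_i$, $\gamma_\nu$, $\Gamma_v$ and $H$ act in the same way on both summands. We normalize $Y$ by $\|\Phi_1^{-1/2}Y\Phi_2^{-1/2}\|=1$. Then $\mathsf P\ge0$, and $E(p)=\ker\mathsf P(p)$ is nontrivial for at least one $p$, because $X$ is compact. Eqs.~\eqref{eq:NG}, \eqref{eq:super} and \eqref{eq:Y} give
\begin{align}\label{eq:P}
 \mathsf M=-iH+\eta[\mathsf G],\qquad \mathsf P\ge\eta[\mathsf G^\dagger\mathsf P\mathsf G].
\end{align}
In the second relation the off-diagonal blocks of both sides are equal. Let $X^\circ$ be the set where $\vec p\ne0$ and $\mathsf M$ is invertible. It is open and has full measure. On $X^\circ$ we set $E'(p)=\mathsf M(p)E(p)$.

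\emph{Step 1: Propagation of the kernel.}
For $u\in E(p)$, \eref{eq:P} implies $\int_q\sum_v|\mathsf P(q)^{1/2}\mathsf G(q)\Gamma_vu|^2=0$. The integrand is continuous for $q\in X^\circ$ with $\vec q\ne\vec p$. For all these $q$ and all $v$ in the list of the pair $(p,q)$ we thus have
\begin{align}\label{eq:prop}
 \Gamma_vE(p)\subset E'(q).
\end{align}
The magnetic vertices $\Gamma_{ze_1}$ and $\Gamma_{ze_2}$ are invertible, so $\dim E(q)\ge\dim E(p)$. It follows that $\dim E$ is a positive constant on $X^\circ$. For $p,q\in X^\circ$, \eref{eq:prop} is then an equality for the magnetic vertices.

From now on let $p\in X^\circ$. For $u\in E(p)$ we have $\mathsf G(q)\Gamma_vu\in E(q)$. \eref{eq:prop} with $p$ and $q$ exchanged gives $\Gamma_v\mathsf G(q)\Gamma_vu\in E'(p)$. Hence $\eta[\mathsf G](p)$ maps $E(p)$ into $E'(p)$. So does $\mathsf M(p)$, and the first relation in \eref{eq:P} yields
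\begin{align}\label{eq:HE}
 H(p)E(p)\subset E'(p).
\end{align}

\emph{Step 2: Spin rotations.}
Both magnetic vertices map $E(p)$ onto $E'(q)$ and $E(q)$ onto $E'(p)$. Therefore $E(p)$ and $E'(p)$ are invariant under $\Gamma_{ze_1}^{-1}\Gamma_{ze_2}=\Gamma_{ze_1}\Gamma_{ze_2}^{-1}=\gamma_{e_1}\gamma_{e_2}$. This is the generator of spin rotations about $\vec p-\vec q$. These axes span $\mathbb R^3$ as $q$ varies, so both spaces are invariant under all spin rotations.

We may thus conjugate $H(p)$ in \eref{eq:HE} by spin rotations and average over them. This separates the term $\sigma_1\vec p\,\vec\gamma$ from the rest. For every spatial unit vector $e$ we obtain
\begin{align}\label{eq:split}
 \sigma_1\gamma_eE(p)=E'(p),\qquad
 [\omega\sigma_1\gamma_4+\sigma_2(m-\mu\gamma_4)]E(p)\subset E'(p),
\end{align}
where $\omega$ is the frequency of $p$. Consequently $E(p)$ is invariant under
\begin{align}
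 N_e(\omega)=\omega\gamma_e\gamma_4+i\sigma_3\gamma_e(m-\mu\gamma_4).
\end{align}

\emph{Step 3: A second frequency.}
Take $q\in X^\circ$ with $\vec q\neq\vec p$ and frequency $\omega'\ne\omega$. By Eqs.~\eqref{eq:prop} and \eqref{eq:split},
\begin{align}
 E(q)=\sigma_1\gamma_{e_1}\Gamma_{ze_1}E(p)=\diag(\bar z,z)\,E(p).
\end{align}
The last matrix is a combination of $1$ and $\sigma_3$, so it commutes with $N_e(\omega')$. Hence $E(p)$ is also invariant under $N_e(\omega')$, and therefore under $\gamma_e\gamma_4$ and $J=\sigma_3\gamma_e(m-\mu\gamma_4)$ separately. Together with Step 2, it is invariant under all even products of Dirac matrices, including $\gamma_5$.

If $\mu\neq0$, the identity $J+\gamma_5J\gamma_5=-2\mu\sigma_3\gamma_e\gamma_4$ shows that $E(p)$ is invariant under $\sigma_3$.

If $Y$ is covariant, \eref{eq:cov} shows that $\mathsf P(p)$ commutes with the odd element $\gamma_5\gamma_e$ for $e\perp\vec p$. Then $E(p)$ is invariant under the whole Dirac algebra. This algebra is simple and $\gamma_e(m-\mu\gamma_4)\ne0$, so invariance under $J$ again implies invariance under $\sigma_3$.

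\emph{Step 4: Part (a).}
By Step 3, $E(p)$ contains a nonzero vector $(u,u')$ whose two components lie in the same eigenspace of $\sigma_3$. We have $\Phi_1u=Yu'$ and $\Phi_2u'=Y^\dagger u$. Since $\Phi_i>0$, neither component vanishes. Thus $\langle u,Yu'\rangle=\langle u,\Phi_1u\rangle>0$, which proves (a).

\emph{Step 5: Part (b).}
Decompose $E(p)=E_+\oplus E_-$ according to $\sigma_3=\pm1$. Each part is invariant under the Dirac algebra and contains no nonzero vector of the form $(u,0)$ or $(0,u')$. It is therefore either trivial or a graph $\{(u,t_\pm u):u\in\mathbb C^4\}$ with a number $t_\pm\ne0$. By \eref{eq:split}, $\mathsf M(p)E(p)=\sigma_1E(p)$.

Suppose $E_+\ne0$. By \eref{eq:std}, $\mathsf M$ maps $(u,t_+u)\in E_+$ to a vector with the parts
\begin{align}
 (K_1^\dagger u,\;t_+K_2^\dagger u)\in\sigma_1E_+,\qquad (a_1u,\;-t_+a_2u)\in\sigma_1E_- .
\end{align}
The first gives $K_1=K_2$. If $E_-=0$, the second gives $a_1=a_2=0$. Otherwise it gives $a_2=sa_1$ with $s=-t_-/t_+$.

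Similarly, if $E_-\neq0$, the image of $(u,t_-u)\in E_-$ has the parts $(-K_1u,-t_-K_2u)\in\sigma_1E_-$ and $(a_1^Ru,-t_-a_2^Ru)\in\sigma_1E_+$. Again $K_1=K_2$. If $E_+=0$, then $a_1=a_2=0$, and otherwise $a_2=a_1/s$.

If both parts are nontrivial and $a_1\neq0$, we obtain $s^2=1$, and $a_i\ge0$ forces $s=1$. In all cases $M_1=M_2$ on $X^\circ$, and by continuity everywhere. For a condensed solution $a>0$, so both parts are nontrivial and $t_-=-t_+$. Then $u'=t_+\sigma_3u$ on $E(p)$, and $\Phi u=Yu'$ gives $Y=t_+^{-1}\sigma_3\Phi$. This proves (b). \hfill$\square$

\medskip
Finally, let the interaction depend only on $p-q$, and let $G$ be admissible. A zero mode with total spatial momentum $Q\ne0$ solves \eref{eq:Y} on $X\cap(X-Q)$ with $G_1(p)=G(p+Q)$ and $G_2(p)=G(p)$. Part of the integration region in \eref{eq:super} is then omitted. By \eref{eq:spread}, the inequality in \eref{eq:P} becomes strict, so $\mathsf P$ cannot have a kernel. Hence admissible solutions have no such mode.

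\section{Proof of Theorem~\ref{thm:onset}}
\label{app:onset}

Let $\mathcal B$ be the complex Banach space of continuous covariant functions with $M^\sharp=M$. Its coordinates are the blocks $a$, $K$, $K'$ in \eref{eq:sym}, without a reality condition. Near the regular state $M_0$, the map $\mathcal F(M,j)=M-j-iH-\eta[M^{-1}]$ is holomorphic in $(M,j)$ and takes values in $\mathcal B$. Its set of zeros is invariant under
\begin{align}\label{eq:sym2}
 (M,j)\mapsto(\sigma_3M^\dagger\sigma_3,\bar j),\qquad (M,j)\mapsto(-\sigma_3M\sigma_3,-j).
\end{align}
The derivative with respect to $M$ is $Y\mapsto Y+\eta[GYG]$, which is the identity plus a compact operator.

If the state is condensed, Lemma~\ref{lem:rigid}(b) shows that a nonzero element of the kernel would obey $Y^\sharp=-Y$. Hence the derivative is invertible on $\mathcal B$. If the state is normal, the derivative acts on the three blocks separately. It is invertible on the blocks $K$ and $K'$ by Lemma~\ref{lem:rigid}(a), and it equals $1-L$ on the block $a$.

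In both cases of (i), the analytic implicit function theorem therefore applies. By \eref{eq:sym2} and local uniqueness, the resulting solution has standard form, and it stays normal if it starts normal. The conditions $a>0$ and $\rho<1$ are open, so it stays admissible. This proves (i).

Now let $\rho=1$ and normalize $\ell(\varphi)=1$. We treat $j$ as an unknown and add the equation $\ell(a)=x$ with $x\in\mathbb C$. The map $(a,j)\mapsto((1-L)a-j,\ell(a))$ is injective. Indeed, applying $\ell$ to the first component gives $j=0$, after which $a\propto\varphi$ and $\ell(a)=0$ give $a=0$. It has Fredholm index zero, so it is invertible. We obtain locally unique solutions $M(x,d)$ and $j(x,d)$, holomorphic in $x$ and continuous in the remaining data $d$.

By \eref{eq:sym2}, $a$ and $j$ are odd in $x$, while $K$ and $K'$ are even. For real $x$, $j$ is real and $M$ has standard form. At $x=0$ we obtain the QCD solution $S_d$. Thus
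\begin{align}\label{eq:Landau}
 j=c_1(d)\,x+c_3(d)\,x^3+O(x^5)
\end{align}
with real coefficients. The derivative $a'=\partial_xa|_{x=0}$ obeys $(1-L_d)a'=c_1(d)$. We apply the left eigenfunctional of $L_d$, which is continuous in $d$ because the eigenvalue is simple and isolated. This gives $c_1(d_0)=0$, hence $a'=\varphi$ at $d_0$, and
\begin{align}\label{eq:c1}
 c_1(d)=[1-\rho(S_d)]\,[\ell(1)^{-1}+o(1)].
\end{align}

It remains to show that $c_3(d_0)>0$. At $d_0$ we have $M(x)=M_0+x\Phi+O(x^2)$ with $\re M_0=0$. Therefore $\re M(x)>0$ for all small $x\ne0$ in any sector $|\arg x|\le\pi/2-\epsilon$. The function $j(x)$ cannot vanish identically, since a small $x>0$ would then give a second admissible solution at $j=0$. So $j=c_kx^k[1+O(x^2)]$ with odd $k\ge3$ and real $c_k\ne0$.

Fix a small $j>0$. Distinct roots $x$ of this equation give distinct solutions, since $\ell(a)=x$. If $c_k<0$, there are two roots with arguments close to $\pm\pi/k$. If $c_k>0$ and $k\ge5$, there are three with arguments close to $0$ and $\pm2\pi/k$. All these angles are at most $2\pi/5$ in modulus. In both cases there would be several solutions with $\re G>0$ for the same $j>0$, contradicting Theorem~\ref{thm:main}(i). Hence $k=3$ and $c_3(d_0)>0$.

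For $\rho(S_d)\le1$, the solution $S_d$ is admissible. For $\rho(S_d)>1$, \eref{eq:Landau} with $j=0$ has a root $x>0$ with $x^2=-[c_1(d)/c_3(d_0)][1+o(1)]$. The corresponding solution has $a=x[\varphi+o(1)]>0$, so it is the state. From $F^R=SaS^\dagger+O(x^3)$ we get $\qq=x[I+o(1)]$, where $I=\int_q\tr S\varphi S^\dagger>0$ is evaluated at $d_0$. Together with \eref{eq:c1}, this proves \eref{eq:beta} with $b=I^2/[c_3(d_0)\ell(1)]$. At $d_0$ with $j>0$, the positive root gives $\qq=I\,[j/c_3(d_0)]^{1/3}[1+o(1)]$. \hfill$\square$

\end{document}
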